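\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Bipartite unique-neighbour expanders via squares and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asherov and Dinur that biregular unique-neighbour expanders of any constant imbalance can be constructed in polynomial time.
Their proof, like its simplification by Kopparty, Ron-Zewi and Saraf, needs a gadget that is shown to exist by the probabilistic method and is then found by exhaustive search.
We need neither step.
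Our graph is defined by one formula on the squares of a Cayley graph, and its analysis uses only the expander mixing lemma and the fact that two points determine a line.
The proof gives all pairs of degrees $(c,d)$ with $d\le (c/128)^2$, which is more than the original theorem asks for.
\end{abstract}

\section{Introduction}
In a bipartite graph $(L\sqcup R,E)$, a \emph{unique neighbour} of a set $S\subseteq L$ is a vertex of $R$ adjacent to exactly one member of $S$.
The graph is \emph{$(c,d)$-biregular} if all left degrees are $c$ and all right degrees are $d$.
A sequence of $(c,d)$-biregular graphs whose sizes tend to infinity is a family of \emph{unique neighbour expanders} if, for some $\delta>0$ common to all of them, every nonempty $S\subseteq L$ with $|S|\le\delta|L|$ has a unique neighbour.

The difficulty is to make $L$ much larger than $R$.
Alon and Capalbo \cite{AC02} reached the ratio $22/21$, and Asherov and Dinur \cite{AD23} extended their method to every constant ratio, with prescribed degrees.
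The simplest construction we know of for every ratio is due to Kopparty, Ron-Zewi and Saraf \cite{KRS23}.
Both \cite{AD23} and \cite{KRS23} reduce the problem to finding one good unique neighbour expander of constant size, the \emph{gadget}, and solve that problem non-constructively.
We write the whole graph down instead.

\begin{theorem}\label{thm:main}
Let $c,d$ be positive integers with $d\le(c/128)^2$.
An infinite family of simple $(c,d)$-biregular unique neighbour expanders can be constructed in polynomial time.

In particular, for an integer $c_0\ge1$ and a real $\alpha>1$, put $\hat q(c_0,\alpha)=\lceil 2^{14}\alpha/c_0\rceil$.
Then the degrees $(c_0(q+1),\alpha c_0(q+1))$ are obtained for every integer $q>\hat q(c_0,\alpha)$ for which $\alpha c_0(q+1)$ is an integer.
\end{theorem}

The second part is \cite[Theorem 1]{AD23}, without its assumptions that $c_0>5$ and that $q$ is a prime power.
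The threshold is also smaller in the four cases computed there.
\begin{center}
\begin{tabular}{cccc}
$c_0$ & $\alpha$ & $\hat q$ in \cite{AD23} & $\hat q$ in Theorem \ref{thm:main}\\[0.5ex]
\hline
10 & 2 & 18907 & 3277\\
35 & 2 & 1492 & 937\\
100 & 100 & 136051 & 16384\\
100 & 1.01 & 1135 & 166
\end{tabular}
\end{center}

The construction starts from an expanding Cayley graph of a group $\Gamma$.
We regard the generators as points in a finite affine plane, and write $h_t(a)$ for the intercept of the line of slope $t$ through the generator $a$.
A left vertex is a triple $(a,g,b)$, where $g\in\Gamma$ and $a,b$ are generators.
We call it a \emph{square}, with \emph{labels} $a,b$ and \emph{corners} $g,ag,gb,agb$.
The edges are
\begin{equation}\label{eq:edges}
(a,g,b)\ \sim\ \bigl(i,\ j,\ a^igb^j,\ t,\ h_t(a),\ h_t(b)\bigr)
\qquad\text{for all $i,j\in\{0,1\}$ and all slopes $t$.}
\end{equation}
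With suitable parameters this formula gives the following.

\begin{restatable}{theorem}{squares}\label{thm:squares}
For every power of two $r$, an infinite family of simple $(64r,r^2)$-biregular unique neighbour expanders can be constructed in polynomial time.
\end{restatable}

The reason is that among the corners of a small set of squares, some corner is adjacent to few others.
At that corner both labels come from short lists, and a single slope separates a given square from the rest of both lists.
Theorem \ref{thm:main} then follows by adjusting the degrees.

The only result we quote without proof is the existence of explicit Ramanujan Cayley graphs.
Being Ramanujan does not by itself give unique neighbours \cite{KK22}, and the method does not depend on such strong expansion: Appendix A, which is not needed for Theorem \ref{thm:main}, obtains the theorem of \cite{AD23} from the elementary Gabber--Galil graphs, with a much larger $\hat q$.

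Section \ref{sec:related} discusses earlier work, and Section \ref{sec:prelim} collects three standard facts.
We prove Theorem \ref{thm:squares} in Section \ref{sec:squares} and Theorem \ref{thm:main} in Section \ref{sec:construction}.

\section{Related work}\label{sec:related}
Asherov and Dinur \cite{AD23} place a copy of a random biregular gadget at each right vertex of a $(q+1,q^3+1)$-biregular Ramanujan graph, an operation they call the routed product.
To find a copy that meets a given small set in few vertices, they count non-backtracking paths.
Kopparty, Ron-Zewi and Saraf \cite{KRS23} showed that the edge-vertex incidence graph of a mild spectral expander can serve as the outer graph.
The path counting is then replaced by the expander mixing lemma, as in the codes of Sipser and Spielman \cite{SS96}, and we use that lemma in the same way.
Their gadget is a random lossless expander, whose existence they quote and which is found by brute force.
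Their theorem gives linearly many unique neighbours, in left-regular graphs of some constant degree; it does not assert biregularity or prescribe the degrees.

Stronger forms of expansion are known, with longer proofs.
One-sided lossless expanders were constructed in \cite{CRVW02}, which includes a search-free variant built on explicit extractors, and more simply in \cite{Gol23,CRT23}.
Two-sided unique neighbour expanders were constructed in \cite{HMMP24}, and two-sided lossless expanders in \cite{HLMRZ25}, both with random gadgets.

Our ingredients are all known.
The squares are those of the left-right Cayley complex \cite{DELLM22} (see also \cite{BE21,PK22}), in the four-fold form used in \cite{DHLV22}.
Face-vertex incidence graphs of cubical complexes are the outer graphs of \cite{HLMRZ25}, where the faces at a vertex are also controlled through its neighbours in each direction.
Separating a point from a short list by a line is the simplest case of the superimposed codes of Kautz and Singleton \cite{KS64}, and applying one hash function to several blocks is familiar from extraction from block sources \cite{CG88,Zuc96}.
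The graph \eqref{eq:edges} can itself be read as a routed product.
What appears to be new is the observation that, on squares, the gadget only has to handle subsets of a product of two short lists, and that lines are enough for this.

\section{Preliminaries}\label{sec:prelim}
We write $[d]=\{1,\dots,d\}$. The eigenvalues of a graph are those of its adjacency matrix.

\subsection{Expander graphs}
We use the following case of the expander mixing lemma of Alon and Chung \cite{AC88}.

\begin{lemma}\label{lem:mixing}
Suppose that a $D$-regular graph on $n$ vertices has second largest eigenvalue at most $\lambda$, where $\lambda>0$.
Then every nonempty set $U$ of at most $n/D$ vertices induces a subgraph of average degree less than $\lambda+1$.
\end{lemma}
\begin{proof}
Let $M$ be the adjacency matrix, and write $\mathbf 1_U=\frac{|U|}{n}\mathbf 1+f$, so that $f\perp\mathbf 1$ and $\|f\|^2<|U|$.
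The sum of the induced degrees is
$\langle M\mathbf 1_U,\mathbf 1_U\rangle=D|U|^2/n+\langle Mf,f\rangle<|U|+\lambda|U|$.
\end{proof}

\subsection{Ramanujan Cayley graphs}
Let $\Gamma$ be a finite group and let $\Sigma\subseteq\Gamma$ be closed under inverses.
The \emph{left Cayley graph} joins $g$ to $\sigma g$, and the \emph{right Cayley graph} joins $g$ to $g\sigma$, for all $\sigma\in\Sigma$.
The map $g\mapsto g^{-1}$ is an isomorphism between them, so they have the same eigenvalues.

\begin{theorem}[Morgenstern \cite{Mor94}]\label{thm:morgenstern}
Let $m\ge2$ be a power of two.
There is an infinite family of finite groups $\Gamma$, of orders tending to infinity, with inverse-closed subsets $\Sigma$ of size $m+1$, whose Cayley graphs have second largest eigenvalue at most $2\sqrt m$.
Each pair $(\Gamma,\Sigma)$ can be constructed in time polynomial in $|\Gamma|$.
\end{theorem}

\subsection{Lines}
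Let $\F$ be a field with $Q$ elements, let $X\subseteq\F$ have $r$ elements, and put $A=X\times\F$.
For $t\in\F$ define $h_t\colon A\to\F$ by
\[
h_t(x,y)=y-tx .
\]
Each $h_t$ takes every value exactly $r$ times, once for each $x\in X$.

\begin{lemma}\label{lem:lines}
Let $a_i\in B_i\subseteq A$ for $i\in[k]$, and suppose that $\sum_i(|B_i|-1)<Q$.
Then there is a slope $t\in\F$ such that $h_t(a)\ne h_t(a_i)$ for all $i\in[k]$ and all $a\in B_i\setminus\{a_i\}$.
\end{lemma}
\begin{proof}
If $(x,y)\ne(x',y')$, then $y-y'=t(x-x')$ holds for at most one $t$.
So each of the fewer than $Q$ pairs $(i,a)$ rules out at most one slope.
\end{proof}

\section{Unique neighbours of sets of squares}\label{sec:squares}
This section contains the main argument. Recall the statement.

\squares*

\subsection{Comparison to edges}
To see why squares help, try the same recipe on the edges $(g,ag)$ of a Ramanujan Cayley graph with $rQ$ generators.
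The left degree would be $2Q$ and the right degree $r$.
Lemma \ref{lem:mixing} gives lists of about $2\sqrt{rQ}$ labels, so Lemma \ref{lem:lines} needs $Q$ to be at least about $4r$, and the graph is unbalanced in the wrong direction.
A square has two labels, and they share one slope.
This costs only a constant factor in the left degree, while the right degree grows from $r$ to $r^2$.

\subsection{Proof of Theorem \ref{thm:squares}}
Put $Q=16r$ and $m=rQ$, so that $2\sqrt m=Q/2$.
Take $(\Gamma,\Sigma)$ from Theorem \ref{thm:morgenstern}, and identify $A=X\times\F$ in any way with $m$ of the $m+1$ elements of $\Sigma$.
Let
\[
L=A\times\Gamma\times A,\qquad R=\{0,1\}^2\times\Gamma\times\F^3,
\]
with the edges \eqref{eq:edges}, which can be listed in polynomial time.
Every left vertex has $4Q=64r$ neighbours.
The neighbours of a right vertex $(i,j,v,t,y,z)$ are the squares $(a,a^{-i}vb^{-j},b)$ with $h_t(a)=y$ and $h_t(b)=z$, and there are $r^2$ of them.

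Let $S\subseteq L$ be nonempty with $|S|\le\frac{|\Gamma|}{4(m+1)}$.
This bound equals $\delta|L|$ for the constant $\delta=\frac1{4m^2(m+1)}$.
The set $U$ of all corners of squares in $S$ has size at most $|\Gamma|/(m+1)$.
By Lemma \ref{lem:mixing}, it induces average degree less than $Q/2+1$ in each of the two Cayley graphs.
Hence there is a $v\in U$ whose two induced degrees add up to less than $Q+2$, that is,
\begin{equation}\label{eq:light}
|\{\sigma\in\Sigma:\sigma v\in U\}|+|\{\sigma\in\Sigma:v\sigma\in U\}|\le Q+1 .
\end{equation}

As $v\in U$, we can fix $i,j\in\{0,1\}$ for which $S'=\{(a,g,b)\in S:a^igb^j=v\}$ is nonempty.
Let $B_1$ and $B_2$ be the sets of first and second labels of the squares in $S'$.
For every $(a,g,b)\in S'$, the two corners
\[
a^{1-i}gb^j=a^{1-2i}\,v\qquad\text{and}\qquad a^igb^{1-j}=v\,b^{1-2j}
\]
lie in $U$.
The exponents $1-2i$ and $1-2j$ are fixed and equal to $\pm1$, so $a\mapsto a^{1-2i}$ and $b\mapsto b^{1-2j}$ map $B_1$ and $B_2$ injectively into the two sets in \eqref{eq:light}.
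Therefore $(|B_1|-1)+(|B_2|-1)<Q$.

Choose any $(a,g,b)\in S'$, and let $t$ be the slope given by Lemma \ref{lem:lines} for $a\in B_1$ and $b\in B_2$.
The right vertex $(i,j,v,t,h_t(a),h_t(b))$ is adjacent to $(a,g,b)$.
Any $(a',g',b')\in S$ adjacent to it lies in $S'$ and satisfies $h_t(a')=h_t(a)$ and $h_t(b')=h_t(b)$.
The choice of $t$ forces $a'=a$ and $b'=b$, and then $g'=a^{-i}vb^{-j}=g$.
So this vertex is a unique neighbour of $S$. \qed

\section{Construction for prescribed degrees}\label{sec:construction}
\subsection{Changing the degrees}
A routine splitting of vertices lets us raise the left degree and lower the right degree at will.

\begin{lemma}\label{lem:degrees}
Let $(L\sqcup R,E)$ be a simple $(c',d')$-biregular graph in which every nonempty left set of size at most $s$ has a unique neighbour.
For any integers $c\ge c'$ and $1\le d\le d'$, one can construct in polynomial time a simple $(c,d)$-biregular graph with left side $L\times[d]$ and the same property.
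\end{lemma}
\begin{proof}
For each $y\in R$, list its neighbours as $(x_k)_{k\in\Z_{d'}}$.
Replace $y$ by $d'$ vertices $(y,k)$, $k\in\Z_{d'}$, and join $(y,k)$ to
\[
(x_{k+1},1),\ (x_{k+2},2),\ \dots,\ (x_{k+d},d).
\]
These $d$ vertices have distinct first coordinates, since $d\le d'$.
A left vertex $(x,l)$ receives exactly one edge for each neighbour $y$ of $x$, so its degree is $c'$.
For each $x\in L$, add $c-c'$ further right vertices joined to all of $\{x\}\times[d]$.
The graph is now simple and $(c,d)$-biregular.

Let $S\subseteq L\times[d]$ be nonempty with $|S|\le s$.
Its projection $\bar S\subseteq L$ has a unique neighbour $y$, adjacent to some $x\in\bar S$.
Choose $(x,l)\in S$ and take its neighbour of the form $(y,k)$.
Every other neighbour of $(y,k)$ projects to a neighbour of $y$ other than $x$, and so lies outside $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
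Since $d\ge1$ we have $c\ge128$.
Let $r$ be the power of two with $c/128<r\le c/64$.
Then $c\ge64r$ and $d\le r^2$, so Lemma \ref{lem:degrees} applies to every graph in the family of Theorem \ref{thm:squares}.
It gives a family of $(c,d)$-biregular unique neighbour expanders, with $\delta/d$ in place of $\delta$.

For the second part, let $c=c_0(q+1)$ and $d=\alpha c$.
If $q>\hat q(c_0,\alpha)$ then $c>2^{14}\alpha$, and so $d<c^2/2^{14}=(c/128)^2$. \qed

\section{Future work}
Asherov and Dinur ask for an efficient construction of their particular gadget on $q^3+1$ vertices.
We have removed the need for that gadget, but we have not constructed it.
Also, although our graphs require no search for a gadget, they are large and $\delta$ is small, so practical parameters would take more work.
Finally, our argument produces a unique neighbour on one side only, while the constructions of \cite{HMMP24,HLMRZ25} achieve much more with random gadgets.

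\begin{question}
Can a formula like \eqref{eq:edges}, perhaps on cubes of higher dimension, give lossless or two-sided expansion with a comparably short proof?
\end{question}

\section*{Appendix A}
The proof in \cite{KRS23} quotes two results: the existence of explicit mild expanders, such as those of Gabber and Galil, and the existence of a random gadget.
We show that for our method the first alone is enough, at the price of an enormous $\hat q$.
We use thirty labels instead of two, and words in the labels take the place of corners.

\begin{theorem}[\cite{GG81}; see {\cite[Theorem 8.2]{HLW06}}]\label{thm:gg}
For every $N$ there are four explicit affine permutations of $V=\Z_N^2$ which, together with their inverses, define an $8$-regular multigraph whose eigenvalues, other than the largest, have absolute value at most $\sqrt{50}$.
\end{theorem}

\begin{lemma}\label{lem:words}
There is an absolute constant $C$ such that for every power of two $r\ge2^{24}$, an infinite family of simple $(Cr^{29},r^{30})$-biregular unique neighbour expanders can be constructed in polynomial time from the graphs of Theorem \ref{thm:gg}.
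\end{lemma}
\begin{proof}
Write $r=2^s$.
Let $A$ be the set of the $r^{30}$ sequences of length $10s$ in the eight permutations, each acting on $V$ by composition, $v\mapsto va$.
The corresponding power of the graph has eigenvalue bound $\lambda=50^{5s}$, and $\lambda^2<r^{57}$ because $50^{10}<2^{57}$.
Let $e(U,W)$ count the pairs $(u,a)\in U\times A$ with $ua\in W$.
If $|U|,|W|\le|V|/|A|$, then decomposing $\mathbf 1_U$ and $\mathbf 1_W$ as in Lemma \ref{lem:mixing} gives
\begin{equation}\label{eq:mix}
e(U,W)\le\frac{|A||U||W|}{|V|}+\lambda\sqrt{|U||W|}\le2\lambda\sqrt{|U||W|}.
\end{equation}

Identify $A$ with $X\times\F$, where $|X|=r$ and $|\F|=Q=r^{29}$.
The left vertices are the tuples $x=(v,a_1,\dots,a_{30})\in V\times A^{30}$.
For a word $w=w_1\cdots w_\ell$ over $[30]$, put $x_w=va_{w_1}\cdots a_{w_\ell}$.
For each $t\in\F$ and each word $w$ of length less than $1800$, including the empty word $\varnothing$, join $x$ to
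\[
\bigl(w,\ x_w,\ t,\ h_t(a_1),\dots,h_t(a_{30})\bigr).
\]
Let $C$ be the number of these words.
Since $w$, $x_w$ and the labels determine $x$, the graph is $(Cr^{29},r^{30})$-biregular.

Suppose that a nonempty left set $S$ with $|S|\le|V|/|A|$ has no unique neighbour, and put $U_w=\{x_w:x\in S\}$.
Fix a word $w$ of length less than $1800$.
For $u\in U_w$, let $B_i$ be the set of $i$-th labels of those $x\in S$ with $x_w=u$.
Then $\sum_i|B_i|>Q$, since otherwise Lemma \ref{lem:lines}, applied to the labels of one such $x$, gives a unique neighbour.
Every $a\in B_i$ satisfies $ua\in U_{wi}$, so summing over $u$ shows that $e(U_w,U_{wi})>Q|U_w|/30$ for some $i$.
By \eqref{eq:mix},
\[
|U_{wi}|>\frac{Q^2}{3600\lambda^2}\,|U_w|>\frac{r}{3600}\,|U_w|>\sqrt r\,|U_w| .
\]
Applying this $1800$ times, starting from the empty word, we reach a word $w$ with
\[
|S|\ge|U_w|>r^{900}|U_\varnothing|=|A|^{30}|U_\varnothing|\ge|S|,
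\]
a contradiction. So we may take $\delta=|A|^{-31}$.
\end{proof}

Given $\alpha>1$ and a large integer $c$, let $r$ be the largest power of two with $Cr^{29}\le c$.
Once $c$ is large enough we have $r\ge2^{29}C\alpha$, and then $\alpha c<\alpha C(2r)^{29}\le r^{30}$.
Lemmas \ref{lem:words} and \ref{lem:degrees} now give the degrees $(c,\alpha c)$ whenever $\alpha c$ is an integer.
Taking $c=c_0(q+1)$ proves \cite[Theorem 1]{AD23} again.

\end{document}
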